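# Matroid partition by remembering non-arcs: a short proof and a sharpening of Terao's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao showed that the partition problem for $k$ matroids on $n$ elements can be solved with $O(k'^{1/3}np\log p+kn)$ independence queries, where $p$ is the optimum and $k'=\min\{k,p\}$. We give a short, self-contained proof. We run the classical blocking-flow algorithm and skip queries already known to fail. One application of the Cauchy–Schwarz inequality then gives the stronger bound $O(\min\{k,p^{3/4}\}\,n\sqrt p\log p+kn)$. For $k\le n$, this improves the worst case from $\tilde O(n^{7/3})$ to $\tilde O(n^{9/4})$.

## 1. Introduction

Let $M_1,\dots,M_k$ be matroids on a common set $V$ of $n$ elements, given by independence oracles. The *matroid partition problem* asks for disjoint sets $S_1,\dots,S_k$, with $S_i$ independent in $M_i$, whose union is as large as possible. Let $p$ be the largest possible size, and put $k'=\min\{k,p\}$. In asymptotic bounds, $\log p$ means $\log_2(p+2)$.

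### Previous results

Edmonds [3] gave the first polynomial algorithm. Cunningham [2] obtained $O(np^{3/2}+kn)$ queries using blocking flows. Terao [11] obtained $\tilde O(kn\sqrt p)$ queries by adding the binary search of Nguyễn [9] and Chakrabarty, Lee, Sidford, Singla and Wong [1]. Terao's main theorem was the first to beat $n^{5/2}$ for all $k\le n$.

**Theorem A** (Terao [11, Theorems 1.2 and 4.1]). *Matroid partition can be solved with $O(k'^{1/3}np\log p+kn)$ independence queries.*

To my knowledge, these are the best previous bounds for general matroids, and Terao's is the only previous proof of Theorem A. Better bounds are known when all the matroids are equal [10].

### The result

**Theorem B.** *A deterministic polynomial-time algorithm solves matroid partition with*
$$O\big(\min\{k,p^{3/4}\}\;n\sqrt p\,\log p+kn\big)$$
*independence queries.*

Theorem B implies Theorem A for all values of the parameters, because
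$$\min\{k,p^{3/4}\}=\min\{k',p^{3/4}\}\le k'^{1/3}\,(p^{3/4})^{2/3}=k'^{1/3}\sqrt p .$$
It improves on all the bounds above by a power of $p$ when $p^{3/4+\varepsilon}\le k\le p^{4/3-\varepsilon}$.

### What is new, and why it is simpler

Terao's algorithm first estimates $p$ in order to set a distance threshold. It runs one of two blocking-flow implementations up to that threshold. It then switches to a second algorithm, *edge recycling augmentation*, which rebuilds the whole exchange graph whenever a budget runs out. The number of rebuilds is bounded through a recurrence and an integral estimate, and the threshold is tuned to balance the two stages.

Our proof has one algorithm and no parameters. For each matroid, we record the non-arcs revealed by failed queries, and we erase the record when $S_i$ changes. There are then two immediate bounds on the number of failed queries to $M_i$, and we take their geometric mean. This record and this count (Sections 3 and 5) are the new contribution. They replace the estimate of $p$, the threshold, the second algorithm and the recurrence.

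The other ideas are known:

- Terao [11] observed and used the fact that arcs into $S_i$ do not change while $S_i$ stays fixed.
- The exchange graph is essentially that of Knuth [8] and Greene and Magnanti [6].
- The phase structure and the facts in Section 4 are essentially Cunningham's [2], following Hopcroft and Karp [7].
- Our proof of Lemma 3 uses valid labels, as in push–relabel algorithms [4, 5, 10]. The argument that spans of level sets never shrink also appears in [12].

Terao cites the augmenting-path, path-length and distance-monotonicity lemmas without proof. Here everything is proved from elementary properties of circuits and spans.

## 2. The exchange graph

We use the following textbook facts about a matroid.

- If $I$ is independent and $x\notin I$, then $x\in\operatorname{span}(I)$ if and only if $I+x$ is dependent. In that case $I+x$ contains exactly one circuit.
- Each element of a circuit is spanned by the others.
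- If $X\subseteq\operatorname{span}(Y)$, then $\operatorname{span}(X)\subseteq\operatorname{span}(Y)$. If moreover $X$ is independent, then $|X|\le|Y|$.

We write $\operatorname{span}_i$ for the span in $M_i$.

The algorithm maintains disjoint sets $S_1,\dots,S_k$, with $S_i$ independent in $M_i$. Let $S$ be their union, and call the elements of $V\setminus S$ *free*. Introduce new vertices $t_1,\dots,t_k$, called *sinks*, and put $\bar S_i=S_i+t_i$.

The *exchange graph* has vertex set $V\cup\{t_1,\dots,t_k\}$. For each $i$, each $x\in V\setminus S_i$ and each $y\in\bar S_i$, it has an arc $x\to y$ exactly when $S_i-y+x$ is independent in $M_i$. Here $S_i-t_i=S_i$.

One query tests a whole set of possible arcs [1, 9].

**Lemma 1.** *Let $x\in V\setminus S_i$ and $\emptyset\ne B\subseteq\bar S_i$. Then $x$ has an arc into $B$ if and only if $(S_i\setminus B)+x$ is independent in $M_i$, that is, if and only if $x\notin\operatorname{span}_i(S_i\setminus B)$.*

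*Proof.* If $S_i+x$ is independent, both sides hold. Otherwise, both sides say that $B$ meets the unique circuit in $S_i+x$. ∎

An *augmenting path* is a directed path $v_0,\dots,v_D$ from a free element to a sink. For $j\ge1$, let $i(j)$ be the index with $v_j\in\bar S_{i(j)}$. To *augment* along the path, fix these indices and perform the $D$ *exchanges*
$$S_{i(j)}\leftarrow S_{i(j)}-v_j+v_{j-1},\qquad j=D,D-1,\dots,1 .$$
The net effect is that each $v_{j-1}$ moves to $S_{i(j)}$. So the resulting sets are disjoint, and their union is $S+v_0$. No exchange decreases any $|S_i|$.

## 3. The algorithm

### Finding an arc

The algorithm accesses the oracles only through a procedure $\mathrm{Find}(x,Y)$. Given $x\in V$ and a vertex set $Y$, it returns an out-neighbour of $x$ in $Y$ or reports that there is none.

For each $i$ we keep a set $Z_i\subseteq V\times\bar S_i$ of known non-arcs. It is initially empty, and **it is emptied whenever $S_i$ changes**.

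> **Find$(x,Y)$.** For each $i$ with $x\notin S_i$:
>
> - Let $B=\{y\in Y\cap\bar S_i:(x,y)\notin Z_i\}$. If $B=\emptyset$, go to the next $i$.
> - Use one query to test whether $x$ has an arc into $B$.
> - If it does not, add all pairs $(x,y)$ with $y\in B$ to $Z_i$. Call this query a *miss*.
> - If it does, find an out-neighbour in $B$ by binary search and return it.
>
> If the loop ends, return "none".

The binary search tests one half of $B$ using Lemma 1. It continues in that half if the half contains an out-neighbour, and in the other half otherwise.

Arcs into $\bar S_i$ depend only on $S_i$. Hence $Z_i$ contains only non-arcs, and Find is correct. Since $|B|\le p+1$, each call makes $O(\log p)$ queries apart from its misses.

### The main loop

Start with all $S_i$ empty, and repeat the following *phase*.

> **Step 1 (breadth-first search).** Let $d(v)$ be the distance from the set of free elements to $v$. If no sink is reachable, output $S_1,\dots,S_k$ and stop. Otherwise let $D$ be the distance to the nearest sink, and give each vertex the label $\ell(v)=\min\{d(v),D\}$.
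>
> **Step 2 (depth-first search).** While some free element $s$ has label $0$, start a path $P=(s)$ and do the following.
>
> - While $P$ is nonempty and its last vertex $x$ is not a sink, call $\mathrm{Find}(x,\{y:\ell(y)=\ell(x)+1\})$.
>   - *Advance:* if it returns a vertex, append that vertex to $P$.
>   - *Retreat:* otherwise, delete $x$ from $P$ and decrease $\ell(x)$ by $\tfrac12$.
> - If $P$ has reached a sink, augment along $P$.

In Step 1, we scan a vertex $x$ by repeatedly calling Find with $Y$ the set of undiscovered vertices, until it returns "none". The search stops as soon as it discovers a sink. All vertices at distance less than $D$ have then been discovered, so $\ell$ is determined. Each call either discovers a vertex or finishes a scan, so Step 1 makes at most $2n+1$ calls.

In Step 2, the labels along $P$ are always $0,1,2,\dots$. After a retreat from $x$, its label is not an integer, so $x$ cannot enter $P$ again in that phase. Thus a phase has at most $n$ retreats. Each search from $s$ ends with $s$ either placed in $S$ or labelled $-\tfrac12$.

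## 4. Correctness and the number of calls

**Lemma 2.** *Let $D$ be a positive integer. If every augmenting path has at least $D$ arcs, then $D\,(p-|S|)\le p$. In particular, if there is no augmenting path, then $|S|=p$.*

*Proof.* Fix $j$ with $1\le j<D$. Let $A=\{v:d(v)<j\}$ and $L_j=\{v:d(v)=j\}$. Neither set contains a sink, and all arcs from $A$ end in $A\cup L_j$. Lemma 1, with $B=\bar S_i\setminus(A\cup L_j)$, gives
$$A\subseteq\operatorname{span}_i\big(S_i\cap(A\cup L_j)\big)\qquad\text{for every }i .$$
(For elements of $A\cap S_i$ this is trivial.)

So the $i$-th set of an optimal solution contains at most $|S_i\cap(A\cup L_j)|$ elements of $A$. Sum over $i$. Since $A$ contains all free elements,
$$p\le |S\cap A|+|L_j|+|V\setminus A|=|S|+|L_j| .$$
The sets $L_1,\dots,L_{D-1}$ are disjoint subsets of $S$. Hence $(D-1)(p-|S|)\le|S|$, which is the first claim. For the second, take $D=p+1$. ∎

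**Lemma 3.** *Step 2 keeps each $S_i$ independent in $M_i$. When it ends, every augmenting path has more than $D$ arcs.*

*Proof.* Throughout Step 2, labels are multiples of $\frac12$, no label exceeds $D$, and all sinks have label $D$. We show that, along with independence, the following invariant is preserved:
$$\ell(y)\le\ell(x)+1\qquad\text{for every arc }x\to y. \tag{1}$$
This suffices. At the end, all free elements have label $-\frac12$, so by (1) an augmenting path has at least $D+\frac12$ arcs.

The labels from Step 1 satisfy (1). A retreat from $x$ occurs only when (1) is strict on every arc leaving $x$. Decreasing $\ell(x)$ by $\frac12$ therefore preserves (1).

To treat augmentations, write $S_i[a]=\{u\in S_i:\ell(u)\le a\}$. Then (1) is equivalent to
$$x\in\operatorname{span}_i\big(S_i[\ell(x)+1]\big)\qquad\text{for all $i$ and all $x\in V$ with }\ell(x)+1<D. \tag{2}$$
To see this, fix $x$ and $i$, and consider the arcs from $x$ into $\bar S_i$. If $\ell(x)+1\ge D$ or $x\in S_i$, both conditions hold automatically. Otherwise, apply Lemma 1 to $B=\{y\in\bar S_i:\ell(y)>\ell(x)+1\}$, which contains $t_i$.

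It is therefore enough to show that each exchange keeps $S_i$ independent and shrinks none of the sets $\operatorname{span}_i(S_i[a])$. Let the path be $v_0,\dots,v_D$, so that $\ell(v_j)=j$. The first exchange, $j=D$, only adds an element. It keeps independence by the definition of an arc to a sink.

Now let $j<D$ and $i=i(j)$. Before the augmentation, (2) gave a circuit $C\subseteq S_i[j]+v_{j-1}$. We have $v_j\in C$, because $S_i-v_j+v_{j-1}$ was independent at that time.

The exchanges made since then removed only elements with labels greater than $j$. So $C$ is still contained in $S_i+v_{j-1}$, and it is the unique circuit there. Hence $S_i-v_j+v_{j-1}$ is independent.

Finally, $S_i[a]$ loses an element only if $a\ge j$. The lost element $v_j$ is then spanned by $C-v_j$, which lies in the new $S_i[a]$. So the span does not shrink. ∎

If $p=0$, the algorithm stops in its first search after $kn$ queries. From now on assume $p\ge1$, and put $H_p=1+\frac12+\dots+\frac1p=O(\log p)$.

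**Lemma 4.** *The algorithm outputs an optimal solution. It makes at most $pH_p$ exchanges and $O(n\sqrt p)$ calls to Find.*

*Proof.* By Lemma 3, each phase that reaches Step 2 increases the distance to the sinks. It must therefore augment at least once. So the algorithm stops, and its output is optimal by Lemma 2.

At most $\sqrt p$ phases have $D\le\sqrt p$. Once $D>\sqrt p$, Lemma 2 shows that fewer than $\sqrt p$ augmentations remain. Including the final search, there are at most $2\sqrt p+1$ phases.

By Lemma 2, the inequality $D\,(p-|S|)\le p$ holds at the start of Step 2, and it remains true as $S$ grows. So the augmentation made when $p-|S|=\delta$ consists of at most $p/\delta$ exchanges. Summing over $\delta=1,\dots,p$ gives at most $pH_p$ exchanges.

Each call in Step 2 causes an advance or a retreat. The arc added by an advance is later either removed by a retreat or used for an exchange. Thus the number of calls in Step 2 is at most twice the number of retreats plus the number of exchanges. Together with Step 1, the total number of calls is at most
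$$(2\sqrt p+1)(4n+1)+pH_p=O(n\sqrt p). \qquad∎$$

## 5. Counting queries: proof of Theorem B

Let $N=O(n\sqrt p)$ be the number of calls to Find. There are $O(N\log p)$ queries other than misses, which is within the claimed bound. It remains to count the misses.

Let $m_i$ be the number of misses in $M_i$, let $r_i$ be the final size of $S_i$, and let $c_i$ be the number of exchanges in $S_i$. By Lemma 4,
$$\sum_i r_i=p,\qquad \sum_i c_i\le pH_p .$$

We have two bounds on $m_i$:
$$m_i\le N\qquad\text{and}\qquad m_i\le n\,(r_i+1)(c_i+1). \tag{3}$$
The first holds because a call misses at most once in each matroid. For the second, every miss in $M_i$ adds a new pair to $Z_i$. This set never holds more than $n(r_i+1)$ pairs, and it is emptied at most $c_i$ times.

If $k\le p^{3/4}$, the first bound gives $\sum_i m_i\le kN=O(kn\sqrt p)$, as required.

If $k>p^{3/4}$, we use both bounds. When $r_i=0$, we have $c_i=0$, so $m_i\le n$. Otherwise $r_i,c_i\ge1$, and the geometric mean of the bounds in (3) gives $m_i\le 2\sqrt{Nn\,r_ic_i}$. By Cauchy–Schwarz,
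$$\sum_i m_i\;\le\; kn+2\sqrt{Nn}\,\sum_i\sqrt{r_ic_i}\;\le\; kn+2\sqrt{Nn}\,\sqrt{p\cdot pH_p}\;=\;kn+O\big(np^{5/4}\sqrt{\log p}\big).$$
This is again within the claimed bound. The algorithm is deterministic and all its bookkeeping takes polynomial time. This proves Theorem B, and with it Theorem A. ∎

**Remark on other operations.** Theorem A concerns the number of queries. Terao notes separately that his algorithm uses $O(k'^{2/3}np)$ further time. If the recorded pairs are stored in a table with timestamps, ours uses $O((n+k)\,n\sqrt p)$ time apart from writing and answering queries. For $k\le n$, the worst cases are $O(n^{8/3})$ and $O(n^{5/2})$ respectively. We do not claim a better time bound for every choice of parameters.
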